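\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\overline{W}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\phin}{\phi^{\mathrm{in}}}
\newcommand{\head}[1]{\vspace{2mm}\noindent\underline{#1}}

\title{A Short Proof of the Stability of the \\ Favorable Falkner--Skan Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer proved that small perturbations of the Falkner--Skan boundary layer with outer flow $x^m$, $m\ge0$, decay downstream, together with their derivatives and in weighted norms. His proof is a hierarchy of energy estimates followed by a virial estimate and a Nash inequality. We prove the theorem with one explicit barrier and one integrating factor. The barrier controls all derivatives along the scaling symmetry, and the integrating factor recovers the remaining derivatives. The decay rate improves from $x^{-\frac12-\frac{3m}2+\frac1{200}}$ to $x^{-1-2m}$.
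\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

We study the steady Prandtl system with outer flow $x^m$, $m\ge0$:
\begin{equation}\label{Pr}
\left.\begin{aligned}
&uu_x+vu_y-u_{yy}=mx^{2m-1},\qquad u_x+v_y=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=x^m,\\
&u|_{x=1}=\uin(y)
\end{aligned}\ \right|\quad (x,y)\in(1,\infty)\times(0,\infty).
\end{equation}
This is an evolution in $x$, of parabolic type, which degenerates at the wall. The term $mx^{2m-1}$ is minus the pressure gradient, and its sign is the favorable one.

We call a solution \emph{classical} if $u$ is continuous on $[1,\infty)\times[0,\infty)$, positive for $y>0$ and bounded for bounded $x$; $v$ is continuous on $(1,\infty)\times[0,\infty)$; and $u_x,u_y,u_{yy},v_y$ are continuous in the open quadrant. Global solutions of this kind were constructed by Oleinik \cite{OS}. Their higher regularity is studied in \cite{GI,WZreg}. Our concern is their behavior as $x\to\infty$.

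\subsection{The Falkner--Skan Profiles \& the Main Theorem}

Throughout, we write
\[
a=\frac{1+m}2,\qquad b=\frac{1-m}2,\qquad \eta=\frac{y}{x^b},\qquad \br{s}=1+s .
\]
The Falkner--Skan solution of \eqref{Pr} has stream function $x^aF(\eta)$ and velocity $\bar u=x^mF'(\eta)$, where
\begin{equation}\label{FS}
F'''+aFF''+m(1-F'^2)=0,\qquad F(0)=F'(0)=0,\qquad F'(\infty)=1,\qquad F''>0\text{ on }[0,\infty).
\end{equation}
Such an $F$ exists for every $m\ge0$ \cite[Chapter XIV]{Ha}. Serrin \cite{Se} showed by comparison arguments that these profiles attract general solutions; see also Peletier \cite{Pe}. The eigenvalue problem for small perturbations was considered by Chen and Libby \cite{CL}.

\head{The flat plate $(m=0)$:} Decay at a rate close to $x^{-1/2}$ was proved by Iyer \cite{IyB} with energy estimates, and by Wang and Zhang \cite{WZ} with barriers. Jia, Lei and Yuan \cite{JLY} obtained the optimal rate $x^{-1}$. Gao and Zhao \cite{GZ} extended it to higher derivatives, for perturbations with Gaussian decay.

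\head{Wedges $(m>0)$:} Here the main result is the following, and we know of no proof other than the original one.

\begin{theorem}[Iyer {\cite[Theorem 1.4]{Iy}}]\label{thm:Iyer}
For each $m\ge0$ there are $\eps_*>0$, $k_0$ and $M_0$ with this property. If
\begin{equation}\label{small}
\big\|\br{y}^{M_0}\big(\uin-\bar u(1,\cdot)\big)\big\|_{H^{3k_0}(0,\infty)}\le\eps<\eps_*
\end{equation}
and $\uin$ is compatible to order $k_0$ at the corner $(1,0)$, then for $k\le k_0-2$ and $j=0,1$,
\[
|\p_x^k\p_y^j(u-\bar u)|\,\br{\eta}^{M_0-k-2j-2}\lesssim x^{-(\frac12+\frac{3m}2-\frac1{200})-k-\frac j2(1-m)} .
\]
\end{theorem}

The compatibility conditions are recalled in Section \ref{sec:data}. We prove a stronger statement.

\begin{theorem}[Scattering, $m\ge0$]\label{thm:main}
Let $m\ge0$, let $k_0\ge2$ be an integer, and let $M_0\ge k_0+2$. There are $\eps_*,C>0$, depending only on $m,k_0,M_0$, with this property. If $\uin$ satisfies \eqref{small} and is compatible to order $k_0-1$, then \eqref{Pr} has a unique classical solution. For $j=0,1$ and $k+j\le k_0-1$, it satisfies
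\begin{equation}\label{main}
|\p_x^k\p_y^j(u-\bar u)|\,\br{\eta}^{M_0-k}\le C\eps\,x^{-(1+2m)-k-\frac j2(1-m)}\qquad(x>1,\ y>0).
\end{equation}
\end{theorem}

\begin{remark}\textit{Comparison with \cite{Iy}:} Theorem \ref{thm:main} contains Theorem \ref{thm:Iyer}. It also contains \cite[Theorem 1.3]{Iy}, which has a slower rate and the weight $\br\eta^{M_0-k-2j-1}$. The values $k_0=5$, $M_0=10$ used in \cite{Iy} are admissible. On the other hand, one aim of \cite{Iy} is an energy method in the physical variables, with a view to the Navier--Stokes equations. Our argument relies on the scalar maximum principle and does not serve that aim.
\end{remark}

\begin{remark}\textit{The rate:} For $m=0$ it is optimal, as translates of the Blasius solution show \cite{JLY}. For $m>0$ we do not claim optimality.
\end{remark}

\begin{remark}\textit{What is quoted:} Apart from the existence of $F$, we use only textbook facts about uniformly parabolic equations on a bounded interval. These are the maximum principle, interior Schauder estimates, and the solvability statement in Section \ref{sec:boot}.
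\end{remark}

\subsection{Main Ideas}

\head{\textsc{An Autonomous Equation:}} Let $\psi$ be the stream function. In the variables $t=\log x$ and $z=\psi/x^a$, the function $W=x^{-2m}u^2$ solves an autonomous scalar equation, and the Falkner--Skan profile is a steady state $\bW=U^2$. These self-similar von Mises variables appear for $m=0$ in \cite{JLY,GZ}. Gao and Zhao \cite{GZ} also write down the linearized operator $\cL$ for $m>0$, and remark that its principal eigenvalue should determine the decay.

\head{\textsc{An Explicit Supersolution:}} The eigenvalue is not needed. We observe that
\[
G(z)=z\exp\Big(-a\int_0^z\frac{s\ud s}{U(s)}\Big)\qquad\text{satisfies}\qquad \cL G=\big(1+3m+m(U^{-2}-1)\big)G\ge(1+3m)G .
\]
For $m=0$, $G$ is a multiple of the eigenfunction $z\bW'$ of \cite{JLY,GZ}. In general it is the pointwise counterpart of the stream function weight in the virial estimate of \cite{Iy} and in the weighted $L^1$ estimate of \cite{JLY}. We turn $G$ into a barrier with two known devices: a concave correction at the wall, and a slowly increasing amplitude that absorbs nonlinear errors (compare \cite{OS,WZ,GZ}).

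\head{\textsc{One Barrier for All Derivatives:}} Since $\p_t$ commutes with $\cL$, every $\p_t^k(W-\bW)$ solves the same linear equation up to quadratic terms. One comparison argument therefore bounds all of them. At fixed $t$ the equation is a first order ODE for $W_z$, and integrating it bounds the derivatives in $z$.

\head{\textsc{Truncation:}} Like Oleinik \cite{OS}, we solve on intervals $\delta\le z\le1/\delta$, where the equation does not degenerate. The boundary values are a cut-off Taylor polynomial in $t$. The approximate solutions are then regular at the corners, and no regularity theory for \eqref{Pr} is required.

\section{Derivation of the Perturbation Equation}

We fix the notation
\[
n=k_0-1\ge1,\qquad M=M_0\ge n+3,\qquad \lambda=1+3m,\qquad \rho(z)=\frac z{\br z},\qquad \omega_k(z)=\br z^{k-M},\qquad D=z\p_z .
\]
Constants in $\lesssim$ and $\approx$ depend only on $m,n,M$, and $\eps$ is small in terms of these.

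\subsection{Properties of the Profile}

By \eqref{FS}, $0<F'<1$ for $\eta>0$, and $F''\exp(a\int_0^\eta F)$ is nonincreasing. So $F''$ and $1-F'$ have Gaussian decay. Differentiating \eqref{FS} shows that every $F^{(l)}$ with $l\ge2$ decays faster than any power. Define functions of $z>0$ by
\[
\bar\eta=F^{-1}(z),\qquad U=F'(\bar\eta),\qquad \bW=U^2,\qquad \kappa=-F'''(\bar\eta).
\]
Then $\bar\eta=\int_0^z\ud s/U$, $\bW'=2F''(\bar\eta)$ and $U\bW''=-2\kappa$. Equation \eqref{FS} becomes
\begin{equation}\label{kappa}
\kappa=azUU'+m(1-U^2)\ge0 .
\end{equation}
In the variable $\bar\eta$ we have $D=(F/F')\p_{\bar\eta}$. The functions $F/F'$ and $DU/U=FF''/F'^2$ are smooth up to $\bar\eta=0$. The first has bounded derivatives, and the second decays rapidly with all its derivatives. Hence, for each fixed $l\ge0$,
\begin{equation}\label{prof}
U^2\approx\rho,\qquad \bar\eta\approx z/U,\qquad |D^lU^{\pm1}|\lesssim U^{\pm1},\qquad |D^l\kappa|\lesssim1 .
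\end{equation}

\subsection{Self-Similar von Mises Variables}

For a classical solution, $\psi=\int_0^yu$ satisfies $\psi_x=-v$, and $(x,\psi)$ are coordinates on the quadrant. With $w(x,\psi)=u^2$ we have $uu_x+vu_y=\frac12w_x$ and $u_{yy}=\frac12\sqrt w\,w_{\psi\psi}$. Set
\[
t=\log x,\qquad z=\psi/x^a,\qquad W(t,z)=x^{-2m}u^2,\qquad V=\sqrt W .
\]
The momentum equation is then equivalent to
\begin{equation}\label{W}
W_t=VW_{zz}+azW_z-2m(W-1).
\end{equation}
By \eqref{kappa}, $\bW$ is a steady solution. Put
\[
\phi=W-\bW,\qquad \theta=\frac VU-1=\sqrt{1+\phi/\bW}-1 .
\]
Subtracting the two equations and using $(V-U)\bW''=-2\kappa\theta$ gives
\begin{equation}\label{ode}
V\phi_{zz}+az\phi_z=g,\qquad g:=\phi_t+2m\phi+2\kappa\theta .
\end{equation}
Since $2\theta=\phi/U^2-\theta^2$, this can also be written as
\begin{equation}\label{pde}
(\p_t+\cL)\phi=\theta U\phi_{zz}+\kappa\theta^2,\qquad \cL:=-U\p_z^2-az\p_z+2m+\frac\kappa{U^2}.
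\end{equation}

\subsection{Cauchy Data \& Compatibility Conditions}\label{sec:data}

Write $u_0=\uin$ and $\psi_0=\int_0^yu_0$. Differentiate the momentum equation $k-1$ times in $x$ and set $x=1$. The formal derivatives $\psi_k=\p_x^k\psi|_{x=1}$ must satisfy
\[
u_0^2\Big(\frac{\psi_k}{u_0}\Big)'=S_k:=\psi_{k-1}'''+\p_x^{k-1}(mx^{2m-1})\big|_{x=1}-\sum_{i=1}^{k-1}\binom{k-1}i\big(\psi_i'\psi_{k-i}'-\psi_i''\psi_{k-i}\big).
\]
The datum is \emph{compatible to order $n$} if $u_0(0)=0$ and, successively for $k=1,\dots,n$,
\begin{equation}\label{CC}
S_k(0)=S_k'(0)=0 .
\end{equation}
Condition \eqref{CC} allows one to define $\psi_k=u_0\int_0^yS_k/u_0^2=O(y^2)$ and go on to the next step. Each step uses up three orders of the Taylor expansion at $y=0$, so the conditions involve only $u_0^{(l)}(0)$ for $l\le3n$.

The sum in $S_k$ is $O(y^2)$, and $\bar u$ is compatible to every order. So \eqref{CC} says that the formal derivatives $\p_x^{k-1}\p_y^l(u-\bar u)$, $l=2,3$, vanish at the corner. These are the conditions of \cite[Section 2.4]{Iy}, in which all other terms are likewise $O(y^2)$.

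The initial value of $W$ is given by $W(0,\psi_0(y))=u_0(y)^2$. For $z>0$, let $\phin_k(z)$ be the value of $\p_t^k\phi(0,z)$ computed formally from \eqref{W}.

\begin{lemma}\label{lem:data}
Under the hypotheses of Theorem \ref{thm:main}, $|\phin_k|\lesssim\eps\rho\,\omega_k$ for $0\le k\le n$.
\end{lemma}

\begin{proof}
By \eqref{small} and Sobolev embedding, $|\p_y^l(u_0-F')|\lesssim\eps\br y^{-M}$ for $l\le3n+2$. Let $\hat y=\min(y,1)$. Since $u_0(0)=0$, we have $u_0\approx\hat y$ and $|\psi_0-F|\lesssim\eps\hat y^2$. At $z=\psi_0(y)$ it follows that $\rho\approx\hat y^2$ and $\br z\approx\br y$. The case $k=0$ now follows from the identity
\[
\phin_0(\psi_0)=(u_0^2-F'^2)+\big(\bW(F)-\bW(\psi_0)\big)
\]
and the rapid decay of $\bW'$.

Let $W_0=u_0^2$ and $W_k=\phin_k\circ\psi_0$ for $k\ge1$. At $t=0$ we have $\p_z=u_0^{-1}\p_y$, so \eqref{W} gives
\begin{align}
W_1&=2\big(u_0''+a\psi_0u_0'+m(1-u_0^2)\big),\label{W1}\\
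W_{k+1}&=\sum_{i=0}^k\binom kiR_i\Big(\frac{W_{k-i}'}{u_0}\Big)'+a\psi_0\frac{W_k'}{u_0}-2mW_k\qquad(k\ge1).\label{Wk}
\end{align}
Here $R_i$ stands for $\p_t^iV/V$. Thus $R_0=1$, and for $i\ge1$, $R_i$ is a linear combination of products of factors $W_l/u_0^2$ with $1\le l\le i$. It suffices to prove, for $1\le k\le n$, that $W_k\in C^{3(n+1-k)}[0,\infty)$ and
\begin{equation}\label{jets}
W_k(0)=W_k'(0)=0,\qquad |\p_y^lW_k|\lesssim\eps\br y^{k-M}\quad\text{for }l\le3(n+1-k).
\end{equation}
Indeed, Taylor's formula then gives $|W_k|\lesssim\eps\hat y^2\br y^{k-M}$.

\vspace{1mm}\noindent\textit{Step 1: Vanishing at the wall for smooth data.} Suppose that $u_0$ is smooth near $0$ and compatible to order $n$. The function $\tilde\psi=\sum_{k\le n}(x-1)^k\psi_k/k!$ is smooth near the corner and is $O(y^2)$. It solves the momentum equation up to an error $O((x-1)^n)$. Its transform $\tilde W=x^{-2m}\tilde\psi_y^2$ therefore solves \eqref{W} up to $O(t^n)$, and $\p_t^k\tilde W|_{t=0}=W_k$ for $k\le n$. In the variables $(x,y)$, the derivative $\p_t$ at fixed $z$ is
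\[
x\p_x+\frac{a\tilde\psi-x\tilde\psi_x}{\tilde\psi_y}\,\p_y .
\]
This vector field is smooth and tangent to the wall, so it maps $y^2C^\infty$ into itself. Since $\tilde W\in y^2C^\infty$, we get $W_k=O(y^2)$.

\vspace{1mm}\noindent\textit{Step 2: Induction on $k$.} The right side of \eqref{W1} vanishes when $u_0=F'$, which gives the bound in \eqref{jets} for $k=1$.

Assume \eqref{jets} up to the index $k<n$. If $f(0)=0$, then $f/y=\int_0^1f'(sy)\ud s$. So dividing such an $f$ by $u_0$ costs one derivative and no weight. Hence $(W_l'/u_0)'$, $W_l/u_0^2$ and $W_l'/u_0$ have at most three derivatives fewer than $W_l$, for $1\le l\le k$. Also $(W_0'/u_0)'=2u_0''$. Each term of \eqref{Wk} contains some $W_l$ with $l\ge1$, and the only unbounded factor is $\psi_0\lesssim\br y$. This gives the bound in \eqref{jets} for $k+1$.

The same count shows that, at each stage, the Taylor polynomial of $W_k$ at $0$ of degree $3(n+1-k)$ is determined by that of $u_0$ of degree $3n+2$. The latter polynomial is a smooth compatible datum. Step 1 applied to it gives the vanishing in \eqref{jets}, and the induction continues.
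\end{proof}

\section{Norms \& Normal Derivatives}

Let $I_\delta=[\delta,1/\delta]$ with $0<\delta<\frac12$. No constant below depends on $\delta$. We use a single norm,
\[
N(t)=\max_{0\le k\le n}\ \max_{z\in I_\delta}\frac{|\p_t^k\phi(t,z)|}{\rho\,\omega_k}.
\]
Fix $N_*\in(0,1)$ so that $N\le N_*$ implies $|\phi|\le\frac12\bW$. In that case $V\approx U$ and $V\le2$. For $\alpha=(i,j)$ we write $Z^\alpha=\p_t^iD^j$.

\begin{lemma}\label{lem:normal}
Let $\phi$ be a smooth solution of \eqref{ode} on $I_\delta$ for times near $t$, and suppose $N=N(t)\le N_*$. Then at time $t$, on $I_\delta$,
\begin{align}
&|Z^\alpha\phi|\lesssim N\rho\,\omega_{|\alpha|},\qquad |Z^\alpha\theta|\lesssim N\omega_{|\alpha|},\qquad |Z^\alpha V^{\pm1}|\lesssim U^{\pm1}&&(|\alpha|\le n),\label{con}\\
&|DZ^\alpha\phi|\lesssim N\rho\,\omega_{|\alpha|+1},\qquad |U\p_z^2Z^\alpha\phi|\lesssim N\omega_{|\alpha|+1}&&(|\alpha|\le n-1).\label{con2}
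\end{align}
\end{lemma}

\begin{proof}
If the first bound in \eqref{con} holds for all $\beta\le\alpha$, then so do the other two. This follows from the chain rule, \eqref{prof}, and the inequalities $\omega_k\omega_l\le\omega_{k+l}\le1$ for $k+l\le n$. For $\alpha=(i,0)$, the first bound is the definition of $N$. For the other $\alpha$ it is contained in \eqref{con2}. So we only need to prove \eqref{con2}.

We use induction on $\alpha=(i,j)$, ordered first by $j$ and then by $i$. By the induction hypothesis, \eqref{con} holds for all indices of length at most $n$ with at most $j$ factors $D$. Also, \eqref{con2} holds for all $\beta\le\alpha$ with $\beta\ne\alpha$.

Write \eqref{ode} as $z^2\phi_{zz}=(z^2/V)(g-aD\phi)$. The operator $z^2\p_z^2=D^2-D$ commutes with $Z^\alpha$, and $|Z^\beta(z^2/V)|\lesssim z^2/V$ for $\beta\le\alpha$. By the Leibniz rule, $h=Z^\alpha\phi$ satisfies
\begin{equation}\label{h}
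Vh_{zz}+azh_z=r,\qquad |r|\lesssim\sum_{\beta\le\alpha}|Z^\beta g|+\sum_{\beta\le\alpha,\ \beta\ne\alpha}|DZ^\beta\phi|\lesssim N\omega_{|\alpha|+1}.
\end{equation}
Since $|h|\lesssim N$ on $[1,2]$, there is $z_0\in[1,2]$ with $|h_z(z_0)|\lesssim N$. With $Q(z)=a\int_{z_0}^zs\ud s/V$,
\[
h_z(z)=e^{-Q(z)}h_z(z_0)+\int_{z_0}^ze^{Q(s)-Q(z)}\,\frac{r(s)}{V(s)}\ud s .
\]
For $z\le2$, $Q$ is bounded and $1/V\lesssim z^{-1/2}$ is integrable, so $|h_z|\lesssim N$. For $z\ge2$ and $z_0\le s\le z$, we have $Q(z)-Q(s)\ge\frac a4z(z-s)$. Splitting the integral at $s=z/2$ gives $|h_z|\lesssim N\omega_{|\alpha|+1}/z$. In both cases $|zh_z|\lesssim N\rho\,\omega_{|\alpha|+1}$. The bound on $Uh_{zz}$ then follows from \eqref{h}.
\end{proof}

\section{The Linear Estimate}

\begin{lemma}\label{lem:barrier}
For each $0\le k\le n$ there is a smooth function $B_k>0$ on $[0,\infty)\times(0,\infty)$ such that
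\begin{gather}
(\p_t+\cL)B_k\ge e^{-2\lambda t}\omega_k,\label{B1}\\
B_k\lesssim e^{-\lambda t}\rho\,\omega_k,\qquad |U\p_z^2B_k|\lesssim e^{-\lambda t}\omega_k,\qquad B_k\gtrsim\rho\,\omega_k\ \text{ for }t\le1.\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
Let $G=z\exp(-a\int_0^zs\ud s/U)$. Since $U<1$, we have $0<G\le ze^{-az^2/2}$. Differentiation gives
\begin{equation}\label{G}
zG'=\Big(1-\frac{az^2}U\Big)G,\qquad UG''=a\Big(\frac{az^2}U-3+\frac{zU'}U\Big)G .
\end{equation}
Thus $-UG''-azG'=(2a-azU'/U)G$. By \eqref{kappa}, $\kappa/U^2=azU'/U+m(U^{-2}-1)$. The terms containing $U'$ cancel, and since $2a+2m=\lambda$,
\begin{equation}\label{LG}
(\cL-\lambda)G=m(U^{-2}-1)G\ge0 .
\end{equation}

Let $p=M-k\ge3$. Choose a smooth $H>0$ on $(0,\infty)$ with $H=z-z^{3/2}$ for $z\le\frac12$ and $H=z^{-p}$ for $z\ge2$. Using $\kappa\ge0$ and \eqref{prof}, we find
\begin{align*}
(\cL-\lambda-\tfrac14)H&\ge\tfrac34Uz^{-1/2}-O(z)\gtrsim1&&\text{for small }z,\\
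(\cL-\lambda-\tfrac14)H&\ge\big(a(p-2)-\tfrac14-p(p+1)z^{-2}\big)z^{-p}\ge\tfrac18z^{-p}&&\text{for large }z.
\end{align*}
On the compact interval that remains, $G$ is bounded below. Hence, for a large constant $A$,
\[
\tfrac A4G+(\cL-\lambda-\tfrac14)H\gtrsim\omega_k\qquad\text{on }(0,\infty).
\]
Now define
\[
B=e^{-\lambda t}\Big(A\,(2-e^{-t/4})\,G+e^{-t/4}H\Big).
\]
By \eqref{LG}, and because $\lambda\ge\frac14$,
\[
(\p_t+\cL)B\ge e^{-(\lambda+\frac14)t}\Big(\tfrac A4G+(\cL-\lambda-\tfrac14)H\Big)\gtrsim e^{-2\lambda t}\omega_k .
\]
A constant multiple of $B$ therefore satisfies \eqref{B1}. The bounds \eqref{B2} follow from \eqref{G}, $H\approx\rho\,\omega_k$ and $|UH''|\lesssim\omega_k$.
\end{proof}

\section{Closing the Bootstrap}\label{sec:boot}

We use the following classical fact \cite[Chapter V, Theorem 6.1, and Chapter IV, Theorem 5.2]{LSU}. Let $I$ be a compact interval, and let $\mathcal A:\mathbb R\to(0,\infty)$ be smooth and locally constant outside a compact set. Consider
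\begin{equation}\label{trunc}
W_t=\mathcal A(W)W_{zz}+azW_z-2m(W-1)\qquad\text{on }(0,\infty)\times I,
\end{equation}
with an initial datum in $C^{2n+1}(I)$ and smooth Dirichlet data. Suppose that, at both corners, the $t$-derivatives of order $0,\dots,n$ of the Dirichlet data equal those computed from the equation and the initial datum. Then there is a global solution. It is smooth for $t>0$, and $\p_t^k\p_z^lW$ is continuous on $[0,\infty)\times I$ for $2k+l\le2n$.

\begin{proposition}\label{prop}
Under the hypotheses of Theorem \ref{thm:main}, equation \eqref{W} has a solution $W$, continuous on $[0,\infty)^2$ and smooth in the interior, with $W(0,\psi_0(y))=u_0(y)^2$ and $|\phi|\le\frac12\bW$. For $|\alpha|\le n$ and $t,z>0$,
\begin{equation}\label{decay}
|Z^\alpha\phi|\lesssim\eps e^{-\lambda t}\rho\,\omega_{|\alpha|},\qquad |Z^\alpha\theta|\lesssim\eps e^{-\lambda t}\omega_{|\alpha|},\qquad |Z^\alpha V^{\pm1}|\lesssim U^{\pm1}.
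\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1: The Truncated Problem.} Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Set
\[
\Phi(t,z)=\chi(t\br z)\sum_{l=0}^n\frac{t^l}{l!}\,\phin_l(z).
\]
Then $\p_t^k\Phi(0,\cdot)=\phin_k$ for $k\le n$, and $\Phi=0$ for $t\ge1$. Since $|\p_t^k(t^l\chi(t\br z))|\lesssim\br z^{k-l}$, Lemma \ref{lem:data} and \eqref{B2} give
\begin{equation}\label{Phi}
|\p_t^k\Phi|\lesssim\eps\rho\,\omega_k\mathbf 1_{t\le1}\lesssim\eps B_k\qquad(0\le k\le n).
\end{equation}
Choose $\mathcal A(s)=\sqrt s$ on $[\frac14\bW(\delta),2]$. Solve \eqref{trunc} on $I_\delta$, with $W=\bW+\Phi$ on the parabolic boundary. The initial datum is $C^{3n+2}$ on $I_\delta$, and the corner conditions hold by the choice of $\Phi$.

The function $K(T)=\max_{t\le T}e^{\lambda t}N(t)$ is continuous, and $K(0)\lesssim\eps$. As long as $K(T)\le N_*$, the values of $W$ lie strictly inside the range where $\mathcal A(W)=\sqrt W$. So \eqref{ode} and \eqref{pde} hold, and Lemma \ref{lem:normal} applies for $0<t\le T$.

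\vspace{2mm}\noindent\underline{Step 2: Comparison.} Suppose that $K=K(T)\le K_*$, where $K_*\le N_*$ is a small constant. Let
\[
P=\p_t+\cL-\theta U\p_z^2=\p_t-V\p_z^2-az\p_z+2m+\kappa/U^2 .
\]
Its zeroth order coefficient is nonnegative, so $P$ obeys the maximum principle. Applying $\p_t^k$ to \eqref{pde}, for $0\le k\le n$, gives
\[
P\,\p_t^k\phi=\sum_{i=1}^k\binom ki\,\p_t^i\theta\cdot U\p_z^2\p_t^{k-i}\phi+\kappa\,\p_t^k(\theta^2).
\]
By Lemma \ref{lem:normal} and $\omega_i\omega_{k-i+1}\le\omega_k$, this yields
\[
|P\,\p_t^k\phi|\lesssim K^2e^{-2\lambda t}\omega_k .
\]
On the other hand $|\theta|\lesssim Ke^{-\lambda t}$, so for small $K_*$ Lemma \ref{lem:barrier} yields
\[
PB_k\ge(1-CK)e^{-2\lambda t}\omega_k\ge\tfrac12e^{-2\lambda t}\omega_k .
\]
On the parabolic boundary, $\p_t^k\phi=\p_t^k\Phi$ satisfies \eqref{Phi}. The maximum principle now gives $|\p_t^k\phi|\lesssim(\eps+K^2)B_k$ on $[0,T]\times I_\delta$. By \eqref{B2},
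\[
K(T)\le C_1\big(\eps+K(T)^2\big),
\]
where we take $C_1$ large enough that also $K(0)\le C_1\eps$. If $2C_1\eps\le K_*$ and $4C_1^2\eps<1$, then $K(T)$ can never equal $2C_1\eps$. Hence $N(t)\le2C_1\eps e^{-\lambda t}$ for all $t$, and Lemma \ref{lem:normal} gives \eqref{decay} on $I_\delta$.

\vspace{2mm}\noindent\underline{Step 3: The Limit $\delta\to0$.} On each compact subset of $[0,\infty)\times(0,\infty)$, the solutions are uniformly Lipschitz and the equations are uniformly parabolic. By interior Schauder estimates, a subsequence converges locally uniformly on that set, and with all derivatives where $t>0$. The limit has the stated properties. It is continuous at $z=0$ because $W\lesssim\rho$.
\end{proof}

\section{Physical Variables \& Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be given by Proposition \ref{prop}.

\vspace{2mm}\noindent\underline{Step 1: The Change of Variables.} Define
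\[
\eta(t,z)=\int_0^z\frac{\ud s}{V(t,s)},\qquad \sigma=\eta-\bar\eta=-z\int_0^1\frac\theta V(t,sz)\ud s .
\]
Then $\eta\approx\bar\eta\approx z/U$, so $\br\eta\approx\br z$. Differentiating under the integral and using \eqref{decay}, we obtain, for $|\alpha|\le n$,
\begin{equation}\label{sigma}
|Z^\alpha\sigma|\lesssim\eps e^{-\lambda t}\int_0^z\frac{\omega_n}U\ud s\lesssim\eps e^{-\lambda t}U,\qquad |Z^\alpha\bar\eta|+|Z^\alpha\eta|\lesssim\frac zU .
\end{equation}
The map $(t,z)\mapsto(x,y)=(e^t,e^{bt}\eta(t,z))$ is a homeomorphism of the closed quadrants and a $C^n$ diffeomorphism of their interiors. Under it,
\begin{equation}\label{fields}
\p_y=x^{-b}V\p_z,\qquad x\p_x=\p_t-\mu D,\qquad \mu:=\frac{V(b\eta+\eta_t)}z .
\end{equation}
By \eqref{decay} and \eqref{sigma}, $|Z^\alpha\mu|\lesssim1$ for $|\alpha|\le n-1$.

Put $\psi=x^az$, $u=\psi_y=x^mV$ and $v=-\psi_x=x^{a-1}(\mu-a)z$. Both $u$ and $v$ tend to $0$ at the wall, and $u\to x^m$ as $y\to\infty$. Since $\eta(0,\cdot)$ is the inverse of $\psi_0$, we have $u(1,\cdot)=\uin$. Equation \eqref{W} is the momentum equation, so $(u,v)$ is a classical solution of \eqref{Pr}.

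\vspace{2mm}\noindent\underline{Step 2: The Decay Rates.} For $j=0,1$ we have $\p_y^j(u-\bar u)=x^{m-jb}q_j$, where
\[
q_0=U\theta+\big[F'(\bar\eta)-F'(\eta)\big],\qquad q_1=\frac{D\phi}{2z}+\big[F''(\bar\eta)-F''(\eta)\big].
\]
The brackets equal $-\sigma\int_0^1F^{(j+2)}(\bar\eta+s\sigma)\ud s$, and $\bar\eta+s\sigma\approx z/U$. By \eqref{sigma} and the rapid decay of the derivatives of $F''$, their $Z^\alpha$ derivatives are $O(\eps e^{-\lambda t}\omega_0)$ for $|\alpha|\le n$. The other terms are bounded by \eqref{decay}, using $\rho\,\omega_{l+1}/z=\omega_l$. Hence
\[
|Z^\alpha q_j|\lesssim\eps e^{-\lambda t}\omega_{|\alpha|}\qquad(|\alpha|\le n-j).
\]
By \eqref{fields},
\[
\p_x^k\p_y^j(u-\bar u)=x^{m-jb-k}\prod_{i=0}^{k-1}\big(\p_t-\mu D+m-jb-i\big)\,q_j .
\]
For $k\le n-j$, the product is a combination of the $Z^\alpha$ with $|\alpha|\le k$, with bounded coefficients. Therefore
\[
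|\p_x^k\p_y^j(u-\bar u)|\lesssim\eps\,x^{m-\lambda-k-jb}\br\eta^{k-M}.
\]
Since $\lambda-m=1+2m$, this is \eqref{main}.

\vspace{2mm}\noindent\underline{Step 3: Uniqueness.} Let $\tilde W=\tilde V^2$ be the transform of another classical solution. The difference $d=\tilde W-W$ is continuous, is bounded for bounded $t$, and vanishes on $\{t=0\}$ and $\{z=0\}$. It satisfies
\[
d_t=\tilde Vd_{zz}+azd_z+\Big(\frac{W_{zz}}{V+\tilde V}-2m\Big)d .
\]
By \eqref{W} and \eqref{decay}, $VW_{zz}=W_t-azW_z+2m(W-1)\le C\rho$. Since $V^2\approx\rho$, the coefficient of $d$ is bounded above by a constant $C_2$.

For $\tau>0$ let $\Theta=\tau e^{(a+C_2+1)t}\br z$. At a first point where $\pm d=\Theta$, we would have $\pm d_t\ge(a+C_2+1)\Theta$, while the equation gives $\pm d_t\le(a+C_2)\Theta$. So $|d|<\Theta$ everywhere, and letting $\tau\to0$ gives $\tilde W=W$. Since $W$ determines the change of variables in Step 1, the two solutions coincide.
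\end{proof}

\end{document}
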